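# The degenerate chemotaxis–consumption system in every dimension: boundedness, sharp front motion and eventual smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $u_t=\Delta u^m-\chi\nabla\cdot(u\nabla v)$, $v_t=\Delta v-uv$ has a unique, uniformly bounded global weak solution for every $m>1$, in every dimension and on every smooth bounded domain, with no smallness assumption. In general dimension, boundedness was known for $m>3N/(2N+2)$. We then prove unconditional and sharper forms of the theorems of Xu, Ji, Mei and Yin on initial shrinking, front speed and eventual smoothness.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain with outer normal $\nu$, and let $m>1$ and $\chi>0$. We study

$$
u_t=\Delta u^m-\chi\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv,\qquad \partial_\nu u^m=\partial_\nu v=0\ \text{ on }\partial\Omega. \tag{1}
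$$

The initial data are nonnegative and satisfy, for some $\alpha\in(0,1)$ and $M\ge1$,

$$
0\not\equiv u_0\in C^\alpha(\overline\Omega),\quad v_0\in C^{2+\alpha}(\overline\Omega),\quad \partial_\nu v_0=0,\quad \|u_0\|_\infty+\|v_0\|_{C^2}\le M. \tag{2}
$$

Write $Q_T=\Omega\times(0,T)$, $d=1/(m-1)$ and $\bar u=|\Omega|^{-1}\int u_0$. The pressure is $P=\frac m{m-1}u^{m-1}$, with initial value $P_0$. The first positive Neumann eigenvalue of $-\Delta$ is $\lambda_1$.

A *weak solution* is a nonnegative pair such that, for every $T$,
$$u,v\in L^\infty(Q_T),\qquad u^m,v\in L^2(0,T;H^1),\qquad u_t,v_t\in L^2(0,T;(H^1)^*),$$
which attains the initial data and satisfies (1) against $H^1(\Omega)$ test functions.

### 1.1 Previous results

**Propagation.** Xu, Ji, Mei and Yin [19] consider a globally bounded solution in dimension $N\le3$. For $N\ge2$ they also *assume* that $\sup_{t>0}\|u(t)\|_{C^{1/(2m)}}<\infty$. Their hypotheses imply the regularity in (2). Their main results are these.

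* Suppose that $\overline B_{R_0}\subset\Omega$ and $u_0\le K_0(R_0^2-|x|^2)_+^{d_0}$ with $d_0\ge d$. Then the support moves with finite speed. It initially shrinks if $x\cdot\nabla v_0\le-\mu|x|^2$ in $B_{R_0}$ and
$$\chi\mu>\tfrac{4m}{m-1}K_0^{m-1}\max\{1,R_0^{2((m-1)d_0-1)}\}. \tag{3}$$
* If $u_0=K_0(R_0^2-|x|^2)_+^{d}$ and $x\cdot\nabla v_0=-\mu|x|^2$ near the front, the initial speed is $R_0(\frac{2m}{m-1}K_0^{m-1}-\chi\mu)$.
* If $\Omega$ is convex, the solution eventually becomes positive and classical, and it converges at an unspecified exponential rate.

Black [2] has since proved Hölder continuity of bounded solutions of degenerate drift-diffusion equations, and studies dead cores in [3]. For parabolic–elliptic systems with signal production, Fischer [6] gave sufficient conditions for shrinking, and Fuest and Heihoff [7] found the sharp threshold for radial solutions. Kim and Zhang [10] study the free boundary and its velocity law for a prescribed drift.

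**Boundedness.** To my knowledge, the best known ranges for large data are the following.

| Dimension | Range | Source |
|---|---|---|
| $N=2$ | $m>1$ | Tao–Winkler [16] |
| $N=3$ | $m>1$ | Jin [8], after Jin–Wang–Yin [9] |
| $N=3,4,5$ | $m>\max\{1,\frac{3N-2}{2N+2}\}$ | Zhang–Mu–Yang [20] |
| general $N$ | $m>\frac{3N}{2N+2}$ | Zheng–Wang [21] (convex domains, nondegenerate diffusion); see the survey [12] |

For linear diffusion ($m=1$) in any dimension, Lankeit and Winkler [13] constructed eventually smooth weak solutions, and Shi, Wang and Yang [15] recently obtained global classical solutions. These papers do not treat $m>1$. We use neither their results nor the entropy inequality on which they rely.

### 1.2 New results

All statements hold for every $N\ge1$, every $m>1$ and all data (2). The domain need not be convex.

**Theorem 1 (boundedness and uniqueness).** *Problem (1) has exactly one weak solution. It satisfies*
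$$\sup_{t>0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{1,\infty}}\big)\le C(\Omega,m,\chi,M).$$
*For each $T$, the functions $u$, $v_t$, $\nabla v$ and $D^2v$ are Hölder continuous on $\overline{Q_T}$.*

Call $x_0\in\Omega$ a *front point with unit normal $n$ and slope $A\ge0$* if both of the following hold.

* $P_0(x)=A((x_0-x)\cdot n)_++o(|x-x_0|)$ as $x\to x_0$.
* For each $\theta>0$ and all $x$ close enough to $x_0$, we have $u_0(x)>0$ if $(x-x_0)\cdot n<-\theta|x-x_0|$, and $u_0(x)=0$ if $(x-x_0)\cdot n>\theta|x-x_0|$.

**Theorem 2 (motion of the front).**

*(a) At a front point put $V=A+\chi\partial_nv_0(x_0)$. Then*
$$t^{-1}P(x_0+ty,t)\to A(V-y\cdot n)_+\quad\text{as }t\downarrow0,\text{ locally uniformly in }y.$$
*On each compact subset of $\{y\cdot n<V\}$, $u(x_0+ty,t)>0$ for small $t>0$. On each compact subset of $\{y\cdot n>V\}$, $u(x_0+ty,t)=0$ for small $t>0$.*

*(b) Let $G\Subset\Omega$ be a $C^1$ open set with outer normal $n$ and signed distance $\varrho$, negative in $G$. Suppose that $u_0=0$ outside $G$ and*
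$$V^*:=\sup_{\xi\in\partial G}\Big(\limsup_{G\ni x\to\xi}\frac{P_0(x)}{|\varrho(x)|}+\chi\partial_nv_0(\xi)\Big)<\infty .$$
*Then for each $\theta>0$ we have $\operatorname{supp}u(t)\subset\{\varrho\le(V^*+\theta)t\}$ for all small $t$. In particular, the support retreats from $\partial G$ if $V^*<0$.*

*(c) Let $m>2$. Suppose that near $x_0\in\Omega$ we have $v_0\in C^3$ and $P_0=\varphi_+$, where $\varphi\in C^2$, $\varphi(x_0)=0$, $\nabla\varphi(x_0)=-An$, $|n|=1$ and $A>0$. For small $t$ and $|\lambda|$, $u(x_0+\lambda n,t)$ is positive if $\lambda<\sigma(t)-Ct^2$ and zero if $\lambda>\sigma(t)+Ct^2$, where*
$$\sigma(t)=Vt+\frac{2^{d+1}\Gamma(1+d/2)}{\sqrt\pi\,(d+1)(d+3)}\Big(\frac{(m-1)A}{m}\Big)^{d}\chi v_0(x_0)\,t^{(3+d)/2}+O(t^2+t^{d+3/2}).$$

In (c) we have $0<d<1$, so both error terms are $o(t^{(3+d)/2})$.

**Theorem 3 (eventual smoothness).** *There is $T_*=T_*(\Omega,m,\chi,M,\bar u)$ such that $u\ge\bar u/4$ and $u,v\in C^\infty$ on $\overline\Omega\times[T_*,\infty)$. For every $k$ and every*
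$$\gamma<\gamma_*:=\min\{m\bar u^{m-1}\lambda_1,\ \lambda_1+\bar u\}$$
*there is $C$ such that, for $t\ge T_*$,*
$$\|u(t)-\bar u\|_{C^k}+\|\nabla v(t)\|_{C^k}\le Ce^{-\gamma t},\qquad \|v(t)\|_\infty\le Ce^{-\bar ut}.$$

**Comparison with earlier work.** Theorem 1 closes the remaining range of $m>1$ in all dimensions $N\ge5$. Theorems 2 and 3 remove from [19] the restriction on the dimension, the assumed Hölder bound, the radial profiles and the convexity.

In the shrinking theorem of [19], Theorem 2(b) needs the condition on $v_0$ only on $\partial B_{R_0}$. It replaces (3) by
$$\chi\mu>\tfrac{2m}{m-1}K_0^{m-1}\quad\text{if }d_0=d,\qquad\qquad \mu>0\quad\text{if }d_0>d.$$
By (a), neither condition can be weakened if the support is to retreat at a positive speed for all such data. Part (c) also decides the borderline case when $m>2$: if $V=0$ and $v_0(x_0)>0$, the front advances.

The main new ingredient is inequality (8) below. It says that the signal energy on a high level set of $u$ is a very small fraction of the signal energy on a slightly lower one.

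## 2. Standard tools

We use De Giorgi–Nash and Schauder theory for uniformly parabolic equations [11, 14], and the following facts. Here $e^{t\Delta}$ is the Neumann heat semigroup.

**(T1)** $\|\nabla e^{t\Delta}f\|_\infty\le C(1+t^{-1/2})e^{-\lambda_1t}\|f\|_\infty$ [18, Lemma 1.3]. The semigroup preserves order and contracts $L^1$. By the spectral theorem,
$$\|\nabla e^{\tau\Delta}f\|_2\le\|\nabla f\|_2,\quad \|f-e^{\tau\Delta}f\|_2^2\le\tau\|\nabla f\|_2^2,\quad \|\nabla e^{\tau\Delta}f\|_2^2\le\tau^{-1}\|f\|_2^2 .$$
By duality, $\|e^{\tau\Delta}\nabla\cdot F\|_2^2\le\tau^{-1}\|F\|_2^2$ if $F\cdot\nu=0$.

**(T2)** Put $q=2+4/N$. The Gagliardo–Nirenberg inequality gives, on any time interval,
$$\iint|\phi|^q\le C(\Omega)\big(\sup_t\|\phi\|_2^2\big)^{2/N}\int\|\phi\|_{H^1}^2\,dt.$$

**(T3)** If $B>1$, $0\le Y_{j+1}\le KB^jY_j^{1+2/N}$ and $Y_0\le K^{-N/2}B^{-N^2/4}$, then $Y_j\to0$ [5, Ch. I, Lemma 4.1].

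**(T4)** (Black [2, §1], the result for the no-flux problem.) Let $b\in L^\infty(Q_T)$. Let $u\ge0$ be a bounded weak solution of $u_t=\Delta u^m-\nabla\cdot(ub)$ with no-flux boundary condition and Hölder continuous initial value. Suppose that $u,u^m\in C([0,T];L^2)$ and $u^m\in L^2(0,T;H^1)$. Then $u$ is Hölder continuous on $\overline{Q_T}$.

## 3. The a priori bound

**Proposition 4.** *Let $0<\varepsilon\le1$, and let $(u,v)$ be a nonnegative classical solution on $\overline\Omega\times[0,T]$ of*
$$u_t=\Delta(u+\varepsilon)^m-\nabla\cdot(ub),\qquad v_t=\Delta v-uv,\qquad \partial_\nu u=\partial_\nu v=b\cdot\nu=0, \tag{4}$$
*where $b$ is $C^1$ in $x$ and $|b|\le\chi|\nabla v|$. If the initial data satisfy (2), then $u+v+|\nabla v|\le C(\Omega,m,\chi,M)$.*

*Proof.* Constants depend only on $\Omega,m,\chi,M$. In particular they are independent of $T$ and $\varepsilon$. The mass of $u$ is conserved and $0\le v\le M$. Testing the second equation with $v$ gives
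$$\iint_{Q_T}|\nabla v|^2\le M^2|\Omega|/2. \tag{5}$$

For any $U\ge\max\{1,\max u\}$ we have
$$v(t)=e^{-Ut}e^{t\Delta}v_0+\int_0^te^{-U(t-s)}e^{(t-s)\Delta}\big((U-u)v\big)(s)\,ds .$$
By (T1), $\nabla e^{t\Delta}v_0=-\int_t^\infty\nabla e^{s\Delta}\Delta v_0\,ds$ is bounded by $C$. The gradient of the second term is at most $CU\int_0^\infty e^{-Us}s^{-1/2}ds$. Hence
$$|\nabla v|^2\le CU. \tag{6}$$

It remains to bound $U:=\max_{\overline{Q_T}}u$, and we may assume $U\ge4M$. Put
$$w=u/U,\qquad D=U^{m-1}\ge1,\qquad J=m(u+\varepsilon)^{m-1}\nabla w-wb,\qquad I(k)=\iint_{\{w>k\}}|\nabla v|^2 .$$
Then $w_t=\nabla\cdot J$, $J\cdot\nu=0$, $\max w=1$ and $w(\cdot,0)\le1/4$. On $\{w>1/2\}$ the coefficient $m(u+\varepsilon)^{m-1}$ lies between $D/C$ and $CD$.

**Step 1: level set energy.** Let $1/2\le k<1$. Test $w_t=\nabla\cdot J$ with $(w-k)_+$ and use $|wb|\le\chi|\nabla v|$. Young's inequality gives the first estimate below, and the second follows from it:
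$$\sup_t\int_\Omega(w-k)_+^2+D\iint_{\{w>k\}}|\nabla w|^2\le\frac{C}{D}I(k),\qquad \iint_{\{w>k\}}|J|^2\le CI(k). \tag{7}$$

**Step 2: a gain between two levels.** We claim that
$$I(k)\le C\,\Theta,\qquad \Theta:=\frac{I(h)}{D(k-h)^2},\qquad \tfrac12\le h<k<1. \tag{8}$$

Choose a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=0$ on $(-\infty,h]$, $\eta=1$ on $[k,\infty)$ and $|\eta'|^2+|\eta''|\le C(k-h)^{-2}$. The function $W=\eta(w)$ satisfies
$$W_t=\nabla\cdot F+f,\qquad F=\eta'(w)J,\qquad f=-\eta''(w)\nabla w\cdot J .$$
For the rest of this step, norms are taken over $Q_T$. By (7),
$$\|\nabla W\|_2^2\le C\Theta/D,\qquad \|F\|_2^2\le CD\Theta,\qquad \|f\|_1\le C\Theta .$$

We smooth $W$ in space by setting
$$Z(t)=e^{\tau\Delta}W(t),\qquad \tau=D/U .$$
Then $0\le Z\le1$, $Z(0)=0$ and $Z_t=g_1+g_2$, where $g_1=e^{\tau\Delta}\nabla\cdot F$ and $g_2=e^{\tau\Delta}f$. With this choice of $\tau$, (T1) gives
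$$\|\nabla Z\|_2^2+U\|W-Z\|_2^2+U^{-1}\|g_1\|_2^2+\|g_2\|_1\le C\Theta. \tag{9}$$

Now test the equation for $v$ with $vZ^2$, and drop the nonnegative term at time $T$:
$$\iint Z^2|\nabla v|^2+\iint uv^2Z^2\le-2\iint vZ\,\nabla v\cdot\nabla Z+\iint v^2Z(g_1+g_2).$$
The right side is at most
$$\frac12\iint Z^2|\nabla v|^2+2M^2\|\nabla Z\|_2^2+\frac U4\iint v^2Z^2+\frac{M^2}U\|g_1\|_2^2+M^2\|g_2\|_1 .$$
At each point either $u\ge U/2$ or $W=0$, so $UZ^2\le2uZ^2+U(W-Z)^2$. Therefore
$$\frac U4\iint v^2Z^2\le\frac12\iint uv^2Z^2+\frac{M^2}4U\|W-Z\|_2^2 .$$
The consumption term absorbs the first term on the right, and (9) yields $\iint Z^2|\nabla v|^2\le C\Theta$. Finally, by (6) and (9),
$$I(k)\le\iint W^2|\nabla v|^2\le2\iint Z^2|\nabla v|^2+CU\|W-Z\|_2^2\le C\Theta .$$
This proves (8).

Fix an integer $l$ with $l(m-1)>N/2$. Apply (8) in $l$ equal steps from $1/2$ to $3/4$, and use (5):
$$I(3/4)\le(Cl^2/D)^l\,I(1/2)\le CU^{-l(m-1)}. \tag{10}$$

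**Step 3: De Giorgi iteration.** Conservation of mass and $U\ge4M$ give $|\{w(t)>1/2\}|\le|\Omega|/2$. Hence Poincaré's inequality $\|\phi\|_{H^1}\le C\|\nabla\phi\|_2$ applies to $\phi=(w(t)-h)_+$ for $h\ge1/2$. By (6), (T2) and (7),
$$I(k)\le CU|\{w>k\}|\le\frac{CU}{(k-h)^q}\iint(w-h)_+^q\le\frac{CU}{(k-h)^q}I(h)^{1+2/N}.$$
Take the levels $k_j=7/8-2^{-j}/8$. By (T3) there is $c>0$ such that $I(3/4)\le cU^{-N/2}$ implies $I(7/8)=0$. By (7) this would give $w\le7/8$, contradicting $\max w=1$. Together with (10), this shows that
$$cU^{-N/2}<I(3/4)\le CU^{-l(m-1)} .$$
Since $l(m-1)>N/2$, we conclude that $U\le C$. ∎

## 4. Proof of Theorem 1

**Existence.** Consider (4) with $b=\chi\nabla v$ and data $(e^{\varepsilon\Delta}u_0,v_0)$. The theory of triangular parabolic systems [1] gives a nonnegative classical solution $(u_\varepsilon,v_\varepsilon)$, which continues as long as $\|u_\varepsilon\|_\infty+\|v_\varepsilon\|_{W^{1,\infty}}$ stays bounded. By Proposition 4 it is global and bounded uniformly in $\varepsilon$.

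Put $z_\varepsilon=u_\varepsilon+\varepsilon$. Testing with $z_\varepsilon^m$ bounds $z_\varepsilon^m$ in $L^2(0,T;H^1)$, and hence bounds $\partial_tz_\varepsilon$ in $L^2(0,T;(H^1)^*)$. By Arzelà–Ascoli, a subsequence of $z_\varepsilon$ converges in $C([0,T];(H^1)^*)$ for every $T$. Along it,
$$\iint|z_\varepsilon-z_{\varepsilon'}|^{m+1}\le\iint(z_\varepsilon-z_{\varepsilon'})(z_\varepsilon^m-z_{\varepsilon'}^m)\to0 .$$
Also, $v_\varepsilon$ is bounded in $W^{2,1}_2(Q_T)$, hence precompact in $L^2(0,T;H^1)$. Passing to the limit gives a weak solution $(u,v)$ with the stated bound.

**Regularity.** The chain rule [4, Lemma 3.3], applied in the Hilbert space $(H^1)^*$, shows that $t\mapsto\int u^{m+1}$ is continuous on $[0,T]$. Since $u$ is weakly continuous in $L^{m+1}$, it is strongly continuous there. As $u$ is bounded, $u,u^m\in C([0,T];L^2)$. By (T4), $u$ is Hölder continuous on $\overline{Q_T}$, and Schauder theory gives the assertions on $v$.

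From now on $b=\chi\nabla v$. Thus $Db$ is bounded on each $Q_T$, and $b\cdot\nu=0$.

**Uniqueness.** We use the classical $H^{-1}$ method (see [17]). Let $\tilde u\ge0$ be a bounded weak solution of the no-flux problem for $\tilde u_t=\Delta\tilde u^m-\nabla\cdot(\tilde u\tilde b)$, with $\tilde b\in L^2(Q_T)$ and the same mass as $u$. Solve $-\Delta\psi=u-\tilde u$ with $\partial_\nu\psi=0$ and $\int\psi=0$. Since $b\cdot\nu=0$,
$$\int(u-\tilde u)\,b\cdot\nabla\psi=\int(Db\,\nabla\psi)\cdot\nabla\psi-\frac12\int(\nabla\cdot b)|\nabla\psi|^2 .$$
Testing the difference of the equations with $\psi$ therefore gives
$$\frac12\frac d{dt}\|\nabla\psi\|_2^2+\int|u-\tilde u|^{m+1}\le C_T\|\nabla\psi\|_2^2+\|\tilde u\|_\infty\|b-\tilde b\|_2\|\nabla\psi\|_2 . \tag{11}$$

If $(\tilde u,\tilde v)$ is a second weak solution of (1), then $z=v-\tilde v$ solves $z_t=\Delta z-\tilde uz+v\Delta\psi$. Hence
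$$\frac12\frac d{dt}\|z\|_2^2+\|\nabla z\|_2^2\le-\int\nabla\psi\cdot\nabla(vz)\le C\|\nabla\psi\|_2\|z\|_{H^1}.$$
Add this to (11), where now $b-\tilde b=\chi\nabla z$. Young's and Gronwall's inequalities give $\psi=z=0$. ∎

*Remark.* Proposition 4 uses only the size of $b$, not its direction. So the existence proof also gives a globally bounded weak solution when $\chi\nabla v$ is replaced by $S(x,u,v)\nabla v$, with $S$ any smooth bounded matrix and with the no-flux boundary condition. One takes $b=\zeta_\varepsilon S\nabla v$ in (4), where $\zeta_\varepsilon\in C_c^\infty(\Omega)$ and $0\le\zeta_\varepsilon\uparrow1$.

**Positive approximations.** For later use, keep $b=\chi\nabla v$ fixed and let $\rho_\varepsilon$ solve
$$\rho_t=\Delta\rho^m-\nabla\cdot(\rho b),\qquad\partial_\nu\rho=0,\qquad\rho(0)=e^{\varepsilon\Delta}u_0>0 .$$
With $L=\|\nabla\cdot b\|_{L^\infty(Q_T)}$, the maximum principle gives the a priori bounds $e^{-Lt}\min\rho_\varepsilon(0)\le\rho_\varepsilon\le Me^{Lt}$. The problem is thus uniformly parabolic, and $b$ and $\nabla\cdot b$ are Hölder continuous, so it has a global positive classical solution. By (11) with $\tilde b=b$,
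$$\rho_\varepsilon\to u\ \text{ in }L^{m+1}(Q_T)\text{ for all }T,\qquad \rho_\varepsilon(0)\to u_0\ \text{ uniformly}. \tag{12}$$

## 5. Proof of Theorem 2

### 5.1 Barriers

On $\overline\Omega\times[0,1]$ the field $b$ is continuous, and Lipschitz in $x$ uniformly in $t$. Fix a compact set $K\subset\Omega$ and $A_1>0$. For $x_0\in K$, $|n|=1$, $0\le A\le A_1$ and $0<r\le1$, define
$$\sigma(t)=At+\int_0^tb(x_0,\tau)\cdot n\,d\tau,\qquad p(y,s)=\frac{P(x_0+ry,rs)}r,\qquad\beta(y,s)=b(x_0+ry,rs).$$
Here $s\in[0,1]$ and $y\in\overline{\Omega_r}$, where $\Omega_r=(\Omega-x_0)/r$. Define $p_\varepsilon>0$ from $\rho_\varepsilon$ in the same way. It solves $\mathcal Lp_\varepsilon=0$, where
$$\mathcal Lg=g_s-|\nabla g|^2+\beta\cdot\nabla g-(m-1)g\,(\Delta g-\nabla\cdot\beta).$$

Considering a first touching point gives the following comparison principle for $g\in C^{2,1}$. If $g<p_\varepsilon$ on the parabolic boundary and $\mathcal Lg<0$ wherever $g>0$, then $g<p_\varepsilon$. Likewise, if $g>p_\varepsilon$ on the parabolic boundary and $\mathcal Lg>0$, then $g>p_\varepsilon$. When such a bound holds for all small $\varepsilon$, its non-strict form passes to $p$, by (12) and continuity.

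**Lemma 5.** *There are $\Lambda,C_0\ge1$, depending only on the solution, $K$ and $A_1$, with the following property. Let $C_0r\le\delta\le e^{-\Lambda}$, and put*
$$E=\delta e^{\Lambda s}(1+|y|^2),\qquad\ell^\pm=A\big(\sigma(rs)/r-y\cdot n\big)\pm E .$$

*(i) If $p(\cdot,0)>\ell^-(\cdot,0)$ on $\overline{\Omega_r}$, then $p\ge\ell^-$ for $0\le s\le1$.*

*(ii) If $p(\cdot,0)<\ell^+(\cdot,0)$ on $\operatorname{supp}p(\cdot,0)$, then $p\le\max\{\ell^+,0\}$ for $0\le s\le1$.*

*Proof.* The constants $C$ below do not depend on $\Lambda,C_0,\delta,r$. Write $\delta_s=\delta e^{\Lambda s}\in[r,1]$. For $\ell=\ell^\pm$ we have $\nabla\ell=-An\pm2\delta_sy$, so
$$\ell_s-|\nabla\ell|^2+\beta\cdot\nabla\ell=\pm\Lambda E+A(\beta(0,s)-\beta)\cdot n\pm2\delta_s(2An+\beta)\cdot y-4\delta_s^2|y|^2 .$$
Since $|\beta-\beta(0,s)|\le Cr|y|$ and $|\nabla\cdot\beta|\le Cr$, we obtain
$$\big|\ell_s-|\nabla\ell|^2+\beta\cdot\nabla\ell\mp\Lambda E\big|\le CE,\qquad|\ell|\le C(1+|y|^2),\qquad|\Delta\ell|+|\nabla\cdot\beta|\le C\delta_s. \tag{13}$$

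On $\partial\Omega_r$ we have $1/(Cr)\le|y|\le C/r$, so $E\ge C_0/(Cr)$ there. Both $p_\varepsilon$ and $|A(\sigma(rs)/r-y\cdot n)|$ are at most $C/r$. For $C_0$ large, it follows that
$$\ell^-<0<p_\varepsilon\le\ell^+-1\quad\text{on }\partial\Omega_r\times[0,1]. \tag{14}$$

(i) By (13), $\mathcal L\ell^-\le(C-\Lambda)E<0$ for $\Lambda$ large. By (12) and (14), comparison applies for small $\varepsilon$.

(ii) We smooth the positive part using a classical travelling wave profile of the porous medium equation. Let $H$ solve $H'=1-H^{-d}$ on $\mathbb R$ with $H(0)=2$. Then
$$1<H(\xi)\le2+\xi_+,\qquad0<H'<1,\qquad(m-1)HH''+H'^2=H' .$$
Moreover, $\eta H(\xi/\eta)\to\xi_+$ locally uniformly as $\eta\downarrow0$.

Put $\kappa=(m-1)\|\nabla\cdot\beta\|_\infty\le C\delta$. For $0<\eta\le e^{-\kappa}$ let $g=\eta e^{\kappa s}H(\ell/(\eta e^{\kappa s}))$, with $\ell=\ell^+$. The identity for $H$ gives
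$$\mathcal Lg=H'\big[\ell_s-|\nabla\ell|^2+\beta\cdot\nabla\ell-\kappa\ell-(m-1)g\Delta\ell\big]+g\big[\kappa+(m-1)\nabla\cdot\beta\big].$$
The last term is nonnegative, and $0<g\le2+|\ell|$. So (13) yields $\mathcal Lg\ge H'(\Lambda-C)E>0$.

For small $\eta$ we have $g(\cdot,0)>p(\cdot,0)$ on all of $\overline{\Omega_r}$. On the support this follows from the hypothesis, and elsewhere from $g>0$. By (12) and (14), $g>p_\varepsilon$ on the parabolic boundary if first $\eta$ and then $\varepsilon$ is small. Apply comparison, let $\varepsilon\to0$, and then let $\eta\to0$. ∎

To check the hypotheses of the lemma, let $\omega\ge0$ be a bounded function with $\omega(0+)=0$, and consider the conditions
$$P_0(x)\ge A(x_0-x)\cdot n-|x-x_0|\,\omega(|x-x_0|)\quad\text{on }\overline\Omega, \tag{15}$$
$$P_0(x)\le A(x_0-x)\cdot n+|x-x_0|\,\omega(|x-x_0|)\quad\text{on }\operatorname{supp}u_0. \tag{16}$$
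For fixed $\delta$ and all $r<r(\delta,\omega)$, we have $|y|\omega(r|y|)<\delta(1+|y|^2)$ for every $y$. Indeed, this is automatic for $|y|\ge\sup\omega/\delta$, and for the remaining $y$ we have $\omega(r|y|)\le\delta$ once $r$ is small. Thus, for small $r$, (15) gives the hypothesis of (i) and (16) gives that of (ii).

### 5.2 Proof of (a)

At a front point, (15) and (16) hold for some $\omega$. Lemma 5 with $r=t$ and $s=1$ gives, for each small $\delta$ and all small $t$,
$$\big|t^{-1}P(x_0+ty,t)-A(\sigma(t)/t-y\cdot n)_+\big|\le\delta e^\Lambda(1+|y|^2).$$
Since $\sigma(t)/t\to V$, the convergence follows. So does the positivity statement when $A>0$.

Condition (16) also holds with any $A'>A$ in place of $A$. The corresponding upper barrier at $s=1$ is
$$A'\big(V+A'-A+o(1)-y\cdot n\big)+\delta e^\Lambda(1+|y|^2).$$
It is negative on a given compact subset of $\{y\cdot n>V\}$ if $A'-A$, then $\delta$, and then $t$ are small. This proves the vanishing statement.

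It remains to prove positivity when $A=0$. Put $b_0=b(x_0,0)$, so that $V=b_0\cdot n$, and let $Y\subset\{y\cdot n<V\}$ be compact. Choose $\theta>0$ so that all balls $\overline B_\theta(z)$ with $z\in Y-b_0$ lie in $\{y\cdot n\le-\theta\}$. By the definition of a front point, $p(\cdot,0)>0$ on these balls for small $r$. Consider
$$g=c\big(\theta^2(1-s/2)-|y-z-sb_0|^2\big),\qquad c>0 .$$
Where $g>0$,
$$\mathcal Lg\le c\theta^2\Big(-\frac12+\frac2\theta|\beta-b_0|+(m-1)(2Nc+|\nabla\cdot\beta|)\Big).$$
This is negative for small $r$ and $c$, uniformly in $z$. For each such $r$, decrease $c$ so that $c\theta^2<\min_{\overline B_\theta(z)}p(\cdot,0)$. Comparison gives $p(z+b_0,1)\ge c\theta^2/2>0$. ∎

### 5.3 Proof of (b)

Put $V'=V^*+\theta/2$ and $A_\xi=V'-\chi\partial_nv_0(\xi)$ for $\xi\in\partial G$. The function $A_\xi$ is continuous. It exceeds the upper limit in the definition of $V^*$ by at least $\theta/2$, and in particular $A_\xi\ge\theta/2$. By compactness there is $r_0>0$ such that
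$$P_0(x)\le-A_\xi\varrho(x)\qquad\text{for }\xi\in\partial G,\ x\in\overline G,\ |x-\xi|<r_0 .$$
Since $\partial G$ is $C^1$, we have $\varrho(x)=(x-\xi)\cdot n(\xi)+o(|x-\xi|)$ uniformly in $\xi$. Thus (16) holds at every $\xi\in\partial G$, with slope $A_\xi$ and a common $\omega$. Also, $\sigma(rs)/r\to V's$ uniformly in $\xi$ and $s$.

Let $R=|V^*|+\theta+1$. For $V's+\theta/2\le\lambda\le R$,
$$\ell^+(\lambda n(\xi),s)\le A_\xi(-\theta/2+o(1))+\delta e^\Lambda(1+R^2)<0,$$
provided first $\delta$ and then $r$ is small. Every $x$ can be written as $\xi+\varrho(x)n(\xi)$, with $\xi$ a nearest point of $\partial G$. Lemma 5(ii) therefore shows that
$$u(x,rs)=0\quad\text{if }\ r(V's+\theta/2)\le\varrho(x)\le rR,\quad0\le s\le1. \tag{17}$$

In particular, $u$ vanishes on the layer $\{(R-1)r\le\varrho\le Rr\}$ for $0\le t\le r$. Take a smooth $\zeta\ge0$ equal to $0$ on $\{\varrho\le(R-1)r\}$ and to $1$ on $\{\varrho\ge Rr\}$. On $[0,r]$,
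$$\frac d{dt}\int u\zeta=\int(u^m\Delta\zeta+ub\cdot\nabla\zeta)=0 .$$
Since $\int u_0\zeta=0$, it follows that $u(\cdot,r)=0$ on $\{\varrho\ge Rr\}$. Together with (17) at $s=1$, this proves (b). ∎

### 5.4 Proof of (c)

Take $x_0=0$. Now (15) and (16) hold with error $C|x|^2$, so Lemma 5 applies with $\delta=C_1r$ for a large constant $C_1$. Taking $r=t$ and $s=1$ gives, for small $t$,
$$\big(A(\sigma(t)-x\cdot n)-C(t^2+|x|^2)\big)_+\le P(x,t)\le\big(A(\sigma(t)-x\cdot n)+C(t^2+|x|^2)\big)_+ . \tag{18}$$
Since $\sigma(t)=O(t)$, for small $t$ and $|\lambda|$ we have $C(t^2+\lambda^2)\le C't^2+\frac A2|\lambda-\sigma(t)|$. This locates the front on the line $x=\lambda n$ within $O(t^2)$ of $\sigma(t)$.

It remains to expand $\sigma'(t)=A+\chi\partial_nv(0,t)$. Let $a=(m-1)A/m$ and $g(x)=a^d(-x\cdot n)_+^d$. Since $d<1$, (18) gives $|u(x,t)-g(x)|\le C(t+|x|^2)^d$.

Take $\zeta\in C_c^\infty(\Omega)$, equal to $1$ near $0$ and supported where $v_0$ is $C^3$. On $\mathbb R^N$,
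$$|\zeta uv-v_0(0)g|\le C\big((t+|x|^2)^d+|x|^d(t+|x|)\big). \tag{19}$$
Moreover $(\partial_t-\Delta)(\zeta v)=f-\zeta uv$, where $f$ is bounded and vanishes near $x=0$. With the Gaussian kernel $\mathcal K_s$,
$$\partial_nv(0,t)=\big(\mathcal K_t*\partial_n(\zeta v_0)\big)(0)+\int_0^t\!\!\int_{\mathbb R^N}\frac{x\cdot n}{2s}\,\mathcal K_s(x)\,(f-\zeta uv)(x,t-s)\,dx\,ds .$$
The first term is $\partial_nv_0(0)+O(t)$, and $f$ contributes $O(t)$. By (19), replacing $\zeta uv$ with $v_0(0)g$ costs at most $C\int_0^ts^{-1/2}t^d\,ds=O(t^{d+1/2})$. Finally,
$$-\int_{\mathbb R^N}\frac{x\cdot n}{2s}\mathcal K_s\,g\,dx=a^d\int_0^\infty\frac{z^{1+d}e^{-z^2/4s}}{2s\sqrt{4\pi s}}\,dz=\frac{a^d\,\Gamma(1+d/2)}{\sqrt\pi}(4s)^{(d-1)/2}.$$
Hence
$$\partial_nv(0,t)=\partial_nv_0(0)+\frac{2^d\Gamma(1+d/2)}{\sqrt\pi\,(1+d)}\,a^dv_0(0)\,t^{(1+d)/2}+O(t+t^{d+1/2}).$$
Integrating in $t$ gives the formula for $\sigma$. ∎

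## 6. Proof of Theorem 3

In Steps 1 and 2, constants depend only on $\Omega,m,\chi,M,\bar u$.

**Step 1: integral decay.** Put $z=u-\bar u$, and solve $-\Delta\psi=z$ with $\partial_\nu\psi=0$ and $\int\psi=0$. We have $(u^m-\bar u^m)z\ge\bar u^{m-1}z^2$ and $\lambda_1\|\nabla\psi\|_2^2\le\|z\|_2^2$. Testing the two equations with $\psi$ and $v$ gives
$$\frac d{dt}\|\nabla\psi\|_2^2+\bar u^{m-1}\|z\|_2^2\le C\|\nabla v\|_2^2,\qquad\frac d{dt}\|v\|_2^2+2\|\nabla v\|_2^2+2\int uv^2=0 .$$
If $\bar v$ is the mean of $v(t)$, then
$$\bar u|\Omega|\bar v^2=\int u\bar v^2\le2\int uv^2+C\|v-\bar v\|_2^2 .$$
By Poincaré's inequality, $\|v\|_2^2\le C(\|\nabla v\|_2^2+\int uv^2)$. So for $C'$ large, $y=\|\nabla\psi\|_2^2+C'\|v\|_2^2$ satisfies $y'+cy+c\|z\|_2^2\le0$. Consequently
$$\int_t^\infty\big(\|z\|_2^2+\|v\|_2^2\big)\le Ce^{-ct}. \tag{20}$$

**Step 2: positivity.** We use De Giorgi's method with a truncation that avoids the degeneracy, a standard device for degenerate equations (see [5]). Let $\rho=\rho_\varepsilon$, $\kappa=\bar u/4$ and $t_0>1$. Define
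$$k_j=\kappa(1+2^{-j}),\qquad I_j=(t_0-2^{-j},t_0+1),\qquad Y_j=|\{\rho<k_j\}\cap(\Omega\times I_j)|,$$
$$\phi_j=(k_j-\max\{\rho,\kappa\})_+,\qquad\Psi_j=\int_\rho^\infty(k_j-\max\{s,\kappa\})_+\,ds .$$
Then $\frac12\phi_j^2\le\Psi_j\le2\kappa^2\mathbf 1_{\{\rho<k_j\}}$, and $\nabla\phi_j=0$ almost everywhere outside $\{\kappa<\rho<k_j\}$. Since $b$ is bounded uniformly in time,
$$\frac d{dt}\int\Psi_j=-\int m\rho^{m-1}|\nabla\phi_j|^2-\int\rho\,b\cdot\nabla\phi_j\le-c\|\nabla\phi_j\|_2^2+C|\{\rho(t)<k_j\}| .$$
Multiplying by a cutoff in time gives
$$\sup_{I_{j+1}}\|\phi_j\|_2^2+\int_{I_{j+1}}\|\phi_j\|_{H^1}^2\le C2^jY_j .$$
On $\{\rho<k_{j+1}\}$ we have $\phi_j\ge\kappa2^{-j-1}$. Thus (T2) gives $Y_{j+1}\le C2^{qj}(2^jY_j)^{1+2/N}$. By (T3) there is $c_0>0$, independent of $\varepsilon$ and $t_0$, such that $Y_0\le c_0$ implies $\rho_\varepsilon\ge\kappa$ on $\Omega\times(t_0,t_0+1)$.

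By Chebyshev's inequality, (12) and (20),
$$\limsup_{\varepsilon\to0}Y_0\le\frac4{\bar u^2}\int_{t_0-1}^{t_0+1}\|z\|_2^2\le Ce^{-ct_0}.$$
Hence $u\ge\bar u/4$ for all $t\ge T_1$, where $T_1=T_1(\Omega,m,\chi,M,\bar u)$.

**Step 3: smoothness.** For $t\ge T_1$ the equation $u_t=\nabla\cdot(mu^{m-1}\nabla u-ub)$ is uniformly parabolic, and $ub$ is bounded. We apply the linear theory on time intervals of fixed length, so all bounds are uniform in time.

The De Giorgi–Nash estimate bounds $u$ in a Hölder space. Schauder estimates then bound $v$ in $C^{2+\alpha',1+\alpha'/2}$ for some $\alpha'>0$. The estimate for conormal problems in divergence form bounds $\nabla u$ in a Hölder space. Schauder estimates with $\partial_\nu u=0$ now apply to $u$, and the argument can be iterated. Thus all derivatives of $u$ and $v$ are bounded on $\overline\Omega\times[T_*,\infty)$, where $T_*=T_1+1$. With (20), this gives $\|z(t)\|_\infty+\|v(t)\|_\infty\to0$.

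**Step 4: rates.** For $t\ge T_*$,
$$\frac12\frac d{dt}\|z\|_2^2=-\int mu^{m-1}|\nabla z|^2+\chi\int u\nabla v\cdot\nabla z,$$
$$\frac12\frac d{dt}\|\nabla v\|_2^2=-\|\Delta v\|_2^2-\bar u\|\nabla v\|_2^2+\int zv\,\Delta v .$$
Fix $0<\gamma_1<\gamma_2<\gamma_*$. We have $\|\nabla z\|_2^2\ge\lambda_1\|z\|_2^2$ and $\|\Delta v\|_2^2\ge\lambda_1\|\nabla v\|_2^2$, and $u\to\bar u$ uniformly. So Young's inequality gives, for large $t$,
$$\frac12\frac d{dt}\|z\|_2^2\le-\gamma_2\|z\|_2^2+C_1\|\nabla v\|_2^2,\qquad\frac12\frac d{dt}\|\nabla v\|_2^2\le-\gamma_2\|\nabla v\|_2^2+C_1\|v\|_\infty^2\|z\|_2^2 .$$
Since $\|v\|_\infty\to0$, the function $X=\|z\|_2^2+\frac{C_1}{\gamma_2-\gamma_1}\|\nabla v\|_2^2$ satisfies $X'\le-2\gamma_1X$ for large $t$. Interpolating with the bounds of Step 3 gives decay of $z$ and $\nabla v$ in every $C^k$ at any rate below $\gamma_1$. As $\gamma_1<\gamma_*$ was arbitrary, the first estimate follows.

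In particular, $\int_0^\infty\|z\|_\infty\,dt<\infty$. Comparison with a spatially constant supersolution gives
$$\|v(t)\|_\infty\le M\exp\Big(-\bar ut+\int_0^t\|z\|_\infty\Big)\le Ce^{-\bar ut}.\qquad ∎$$

## References

1. H. Amann, Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems, Teubner-Texte Math. 133 (1993), 9–126.
2. T. Black, Refining Hölder regularity theory in degenerate drift-diffusion equations, arXiv:2410.03307.
3. T. Black, Avoidance of caldera-type dead cores in a chemotaxis system with degenerate diffusion and compactly supported initial population density, arXiv:2608.16703.
4. H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.
5. E. DiBenedetto, *Degenerate Parabolic Equations*, Springer, 1993.
6. J. Fischer, Advection-driven support shrinking in a chemotaxis model with degenerate mobility, SIAM J. Math. Anal. 45 (2013).
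7. M. Fuest, F. Heihoff, Shrinking vs. expanding: the evolution of spatial support in degenerate Keller–Segel systems, arXiv:2501.19119.
8. C. Jin, Global bounded solution in three-dimensional chemotaxis-Stokes model with arbitrary porous medium slow diffusion, preprint, 2021.
9. C. Jin, Y. Wang, J. Yin, Global solvability and stability to a nutrient-taxis model with porous medium slow diffusion, arXiv:1804.03964.
10. I. Kim, Y. P. Zhang, Porous medium equation with a drift: free boundary regularity, arXiv:1812.08770.
11. O. A. Ladyženskaja, V. A. Solonnikov, N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type*, AMS, 1968.
12. J. Lankeit, M. Winkler, Depleting the signal: analysis of chemotaxis-consumption models – a survey, arXiv:2304.02449.
13. J. Lankeit, M. Winkler, Chemotaxis-consumption interaction: solvability and asymptotics in general high-dimensional domains, arXiv:2502.17338.
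14. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
15. F. Shi, W. Wang, G. Yang, Global classical solutions for chemotaxis with signal consumption in bounded domains of arbitrary dimension, arXiv:2612.03707.
16. Y. Tao, M. Winkler, Global existence and boundedness in a Keller–Segel–Stokes model with arbitrary porous medium diffusion, Discrete Contin. Dyn. Syst. 32 (2012).
17. J. L. Vázquez, *The Porous Medium Equation*, Oxford University Press, 2007.
18. M. Winkler, Aggregation vs. global diffusive behavior in the higher-dimensional Keller–Segel model, J. Differential Equations 248 (2010).
19. T. Xu, S. Ji, M. Mei, J. Yin, Propagating profiles of a chemotaxis model with degenerate diffusion: initial shrinking, eventual smoothness and expanding, arXiv:1810.06836.
20. M. Zhang, C. Mu, H. Yang, Global boundedness and large time behaviour in a higher-dimensional quasilinear chemotaxis system with consumption of chemoattractant, Proc. Roy. Soc. Edinburgh Sect. A, published online 2024.
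21. J. Zheng, Y. Wang, A note on global existence to a higher-dimensional quasilinear chemotaxis system with consumption of chemoattractant, Discrete Contin. Dyn. Syst. Ser. B 22 (2017).
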